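# The Sperner Property of the Lattice of Minimal-Interval Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under minimal-interval semantics, the possible answers to a query on a document of $w$ words form a graded distributive lattice. Up to duality and a top element, it is the lattice of Dyck paths ordered by containment, or of partitions contained in a staircase. We prove that for all sufficiently large $w$ this lattice has the Sperner property: no family of pairwise incomparable elements is larger than the largest level. This settles, for all but finitely many $w$, a problem of Boldi and Vigna. The proof couples almost uniform distributions on consecutive levels so that one sample covers the other.

## 1. Introduction

In the semantics of Clarke, Cormack and Burkowski [6], a search engine answers a query with the minimal intervals of the document that satisfy it, called *witnesses*. An answer $B$ is at least as informative as an answer $A$ if each witness in $A$ contains a witness in $B$. For a document of $w$ words this order gives a distributive lattice $\mathscr E_w$, whose operations Boldi and Vigna showed how to compute lazily [2].

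How many answers can be pairwise incomparable? This number is the *width* of $\mathscr E_w$. The rank of an answer is the number of intervals that contain one of its witnesses, and answers of equal rank are incomparable. With three words, for instance, the levels below the top have sizes $1,1,2,3,3,3,1$, and one largest level consists of
$$\{[0..0]\},\qquad \{[2..2]\},\qquad \{[0..1],[1..2]\}.$$
A graded order is *Sperner* if its width equals the size of its largest level. This was checked for small $\mathscr E_w$ in [3]. The recent paper [4] reports it for $w\le20$ and states the general case as open.

**Theorem 1.** For all sufficiently large $w$, the lattice $\mathscr E_w$ is Sperner.

The width is therefore exactly the largest coefficient of the Carlitz–Riordan $q$-Catalan polynomial of index $w+1$. By [4], that coefficient is asymptotic to $\kappa\,4^{w+1}/(w+1)^3$, with $\kappa\approx1.0807$.

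The level sizes are not symmetric, and the position of the largest is not known exactly. Our proof does not locate it. We construct a random chain that visits each element of the central levels with probability at least the reciprocal of the largest level size.

Section 2 states the coupling theorem that produces this chain, and Section 3 deduces Theorem 1 from it. Section 4 shows that an extremal obstruction to the coupling consists almost entirely of well-behaved paths. Section 5 constructs a flow between smoothed levels, and Section 6 uses it to exclude the obstruction.

## 2. The lattice

Put $n=w+1$. A *path* is a sequence $x_0,\dots,x_{2n}$ of nonnegative integers with $x_0=x_{2n}=0$ and steps $\eta_t=x_t-x_{t-1}=\pm1$, also written $U,D$. Paths, ordered pointwise, form a lattice $\mathscr D_n$, anti-isomorphic to $\mathscr E_w$ without its top [4]. It suffices to treat $\mathscr D_n$. A *word* is any sequence of steps, with no positivity constraint.

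A site $p$ is a *valley* if $\eta_p\eta_{p+1}$ reads $DU$, and a *peak* if it reads $UD$. Both are *corners*. Flipping a valley gives an upper cover $x+p$. Flipping a peak of height at least 2 gives a lower cover $x-p$. The rank is the *area* $a(x)=\frac12(\sum_tx_t-n)$, and distance in the cover graph is $\frac12\sum_t|x_t-y_t|$. Level $k$ has $W_k$ elements, and $W^*=\max_kW_k$. The *increments* of a function are its absolute changes along covers.

Throughout, $n$ is large, $c,C$ are positive constants that may vary, and $\varepsilon=n^{-1/200}$. A quantity is *tiny* if it is $O(n^{-j})$ for every $j$. Immaterial roundings are omitted. Call $k$ *central* if
$$n^{3/2}/\log^4n\le k\le n^{3/2}\log^4n .$$

A *pyramid* is a path with exactly one lower cover. A level contains at most one pyramid with apex at a given site. If $W_{k-1}>W_k$, a pyramid of area $k$ prevents any coupling of the two uniform distributions along covers. We therefore define $\mu_k$ on level $k$ by giving each pyramid mass $\min(1/W_k,1/W_{k-1})$ and sharing the remaining mass equally among the other paths. Every path has mass at least $1/W^*$.

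**Theorem 2.** For every central $k$ there is a coupling of $\mu_k$ and $\mu_{k+1}$ in which the second path covers the first.

## 3. General remarks

### 3.1 Counting paths

We use Hoeffding's inequality [9] freely. In a uniform word, with or without prescribed letter counts, the sum of $t$ given steps differs from its mean by $y\sqrt t$ or more with probability at most $2e^{-y^2/2}$.

Let $N_T(b,b')$ count the nonnegative walks of $T$ steps from height $b$ to height $b'$. Parities are always assumed compatible.

**Lemma 3.**

(a) $N_T(b,b')$ is log-concave in $b$. In a uniform such walk, the probability of an up-step at a given time is nonincreasing in the current height. If one end is raised by 2, the two uniform walks can be coupled to differ by 0 or 2 everywhere.

(b) $\displaystyle\frac{N_T(0,b+2)}{N_T(0,b)}=\frac{b+3}{b+1}\cdot\frac{T-b}{T+b+4}$.

(c) Let $n^{0.9}\le T\le2n$ and $b,b'\le n^{0.51}$. Then
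$$\frac{N_T(b+2,b')}{N_T(b,b')}=(1+O(\varepsilon))\frac{b+3}{b+1},\tag{1}$$
$$\frac{N_T(b+4,b')N_T(b,b')}{N_T(b+2,b')^2}\le1-\frac{4-\varepsilon}T,\tag{2}$$
$$1\le\frac{N_T(b+2,b'+2)N_T(b,b')}{N_T(b+2,b')N_T(b,b'+2)}\le1+\frac{4+\varepsilon}T.\tag{3}$$
If $b\le n^{0.2}$, the upper bounds in (2) and (3) improve to $1-cn^{-0.4}$ and $1+\varepsilon/T$. If $b,b'\le2\sqrt T$, then $N_T(b,b')\asymp2^T(b+1)(b'+1)T^{-3/2}$.

**Proof.** Convolution with $(1,1)$ and truncation preserve log-concavity. This gives the first two claims of (a). For the third, generate both walks from the raised end with the same uniform variables. Part (b) follows from the ballot formula. The lower bound in (3) follows by exchanging the tails of two crossing walks at their first meeting.

For the rest, write $\binom T{(T+y)/2}=\binom T{T/2}e^{-\Psi(y^2)}$. By Stirling's formula, $2T\Psi'(v)=1+O(1/T+|v|/T^2)$ for complex $|v|\le T^2/4$. Thus $\Psi''=O(T^{-3})$ and $\Psi'''=O(T^{-5})$ in our range.

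Put $\alpha=b+1$, $\beta=b'+1$, $u=\alpha\beta/T$ and $\Psi_\pm=\Psi((\alpha\pm\beta)^2)$. By reflection,
$$N_T=2\binom T{T/2}e^{-(\Psi_++\Psi_-)/2}\sinh(uV),\qquad uV=\tfrac12(\Psi_+-\Psi_-).$$
Here $V=1+O(n^{-0.78})$, with first derivatives $O(n^{0.51}/T^2)$ and second derivatives $O(T^{-2})$. The function $\log(\sinh u/u)$ has bounded derivatives. Hence $\log N_T$ equals a constant plus
$$-\frac{\alpha^2+\beta^2}{2T}+\log\sinh u,$$
up to an error that is $O(n^{-0.3})$ together with its first derivatives, and has second derivatives $O(n^{-0.3}/T)$. The derivatives of the displayed function are
$$\partial_\alpha=\frac1\alpha+O(n^{-0.3}),\qquad \partial_\alpha^2=-\frac1T-\frac{u^2}{\alpha^2\sinh^2u},\qquad \partial_\alpha\partial_\beta=\frac{\coth u-u/\sinh^2u}T .$$
The last numerator lies in $[0,\min(1,u)]$. Integration gives (c). ∎

**Lemma 4.** Let $n/\operatorname{polylog}n\le\ell\le2n$ and $u+d=\ell$, with $|u-d|\le\sqrt n\operatorname{polylog}n$. Let $R(j)$ count the words with $u$ up-steps and $d$ down-steps that lie $j$ flips above the lowest one. Let $\bar R$ be $\binom\ell u$ times the normal density of mean $ud/2$ and variance $s^2=ud(\ell+1)/12$. If $|j-ud/2|\le s\operatorname{polylog}n$, the forward differences of orders $r=0,1,2$ satisfy
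$$\nabla^rR(j)=\nabla^r\bar R(j)+O\bigl(n^{-0.9}s^{-r}\bar R(j)\bigr).$$

**Proof.** Apply Cauchy's formula to $(q^{-1}-1)^r\sum_iR(i)q^i$ on the circle $q=e^{v/s}$, $\operatorname{Re}v=(j-ud/2)/s$. For $|v|\le c\sqrt\ell$, expanding the product formula for the Gaussian binomial coefficient gives
$$\binom\ell u^{-1}\sum_iR(i)q^{i-ud/2}=\exp\bigl(v^2/2+O(|v|^4/\ell)\bigr).$$
This arc gives the stated main term and error.

On the rest of the circle, choose $t\le\ell/2$ with $t|\arg q|\in[c,\pi]$, and fix $\ell/4$ disjoint pairs of positions at distance $t$. Except with probability $e^{-c\ell}$, at least $c\ell$ of them hold different letters. Given which pairs these are, and all other letters, their orientations are independent. Each contributes a factor with $|1+q^t|\le(1-c)(1+|q|^t)$. Since $|q|^{i-ud/2}=e^{o(\ell)}$, this arc is exponentially small. ∎

**Lemma 5.** There is $K_0=(\log n)^{O(1)}$ such that, for $k$ within a factor 2 of a central value,
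$$W_k\ge4^ne^{-K_0},\qquad |W_{k+1}/W_k-1|\le K_0n^{-3/2}.$$

**Proof.** Let $h$ be the even integer nearest $k/n$. Take a middle block of length $t_1=\min(n,h^2)/\log^3n$, and cut the rest into blocks of length about $t_2=n/\log^Cn$, all lengths even. Prescribe height $h$ at every inner block end.

A small block of length $t$ has at least $2^te^{-\operatorname{polylog}n}$ nonnegative fillings within $\sqrt{t_2}\log n$ of its chord. For large $C$, the area then required of the middle block is within $t_1^{3/2}$ of its mean. By Lemma 4 a fraction $n^{-O(1)}$ of its words have that area, and only a tiny fraction reach height zero. So $W_k\ge4^ne^{-K_1}$ for some polylogarithmic $K_1\ge\log n$.

Consequently all but a tiny fraction of levels $k$ and $k+1$ satisfy $|x_u-x_v|\le K_1\sqrt{|u-v|}$ for all $u,v$. Cut $[0,2n]$ into blocks of length $t=n/K_1^C$. Such a path has a block whose left end has height at least $\sqrt n/\log^5n$. Group paths by the first such block and by their restriction outside it. In a group containing a path as above, positivity excludes a tiny fraction of the words of either area. By Lemma 4 the two counts have ratio $1+O(K_1t^{-3/2})$. Sum over the groups. ∎

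Thus, on central levels, $\mu_k(x)=(1+O(K_0n^{-3/2}))/W_k$. The relative error is tiny if $x$ is not a pyramid.

### 3.2 Reduction to the central levels

**Lemma 6.** Let $X$ be a set of paths.

(a) If all areas in $X$ are at least $n^{3/2}\log^2n$, then at least $n^{10}|X|$ paths lie below a member of $X$ at distance at most $2n^{3/2}$.

(b) Let $t=n/\log^jn$ with $j\in\{2,4\}$. If all areas in $X$ are at most $c_0n\sqrt t$, for a small constant $c_0$, then at least $n^{10}|X|$ paths lie above a member of $X$ at distance at most $n\sqrt t$.

**Proof.** If the uniform distributions on two finite sets are coupled, a subset of the first is joined to at least the same fraction of the second. We apply this to the couplings of Lemma 3(a).

(a) A fraction at least $1/(4n^2)$ of $X$ has the same height $h\ge\sqrt n\log^2n$ at the same site. Lower that height by $2\sqrt n$. By Lemma 3(b), the number of paths with the prescribed height grows by a factor $e^{c\log^2n}$.

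(b) Each path of $X$ has a grid of spacing $t$, with $M\approx2\log^jn$ points, on which its mean height is $O(c_0\sqrt t)$. This grid contains $M/5$ disjoint triples of consecutive points, all of height $O(c_0\sqrt t)$. Fixing the grid and the triples costs a factor $2n2^M$. Raise the middle point of each triple by $\sqrt t$. This is injective on vectors of grid heights, and by Lemma 3(c) it multiplies the number of paths with given grid heights by at least $(c/c_0)^{M/5}$. ∎

**Proof of Theorem 1, assuming Theorem 2.** Put $k_-=n^{3/2}/\log^3n$ and $k_+=2n^{3/2}\log^2n$. Composing the couplings gives a random chain with marginals $\mu_k$ for $k_-\le k\le k_+$.

Call $[k_-,2n^{3/2}/\log^2n]$ and $[k_+/2,k_+]$ the lower and upper *margins*. Lemma 6, applied to whole levels and with $j=2$, shows that $W_k\le n^{-8}W^*$ on both.

Let $A$ be an antichain. Let $A_0$ be its part strictly between the margins, and $A_-,A_+$ its lower and upper remainders. The chain meets $A_0$ with probability at least $|A_0|/W^*$.

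Apply Lemma 6(a) to the part of the down-set of $A_+$ lying above level $k_+$. It follows that this down-set has at least $|A_+|/2$ elements in the upper margin. Some level of the margin contains at least $|A_+|/(2n^2)$ of them, so the chain meets one with probability at least $|A_+|/W^*$. By Lemma 6(b) with $j=4$, the same holds for the up-set of $A_-$ in the lower margin.

These three events are disjoint, since any two would produce comparable elements of $A$. Hence $|A|\le W^*$. ∎

## 4. Tight sets

Fix a central $k$. For a subset $S$ of level $k$ or $k+1$, let $\partial S$ be its set of neighbours on the other level. We call these the *upward* and *downward* cases, and write $\mu$ for the relevant distribution.

**Definition.** $S$ is *tight* if $\mu(\partial S)/\mu(S)<1$ and no nonempty subset of $S$ has a smaller ratio.

**Theorem 7.** If $S$ is tight, then $S\cup\partial S$ contains all but $o(W_k)$ paths of level $k$.

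This implies Theorem 2. If the coupling fails, the weighted form of Hall's theorem gives a tight set $S$ on level $k$. The complement of $\partial S$ in level $k+1$ also has ratio less than 1, so it contains a tight set $S'$. But $S$ and $\partial S'$ are disjoint, contradicting Theorem 7.

From now on $S$ is tight and $\nu$ is the uniform distribution on it. Since $S$ may be very small, facts about typical paths do not apply to it. In this section we derive the facts we need from tightness.

### 4.1 Expansion and decay

Let $B\subseteq\partial S$ be nonempty. Deleting its neighbours from $S$ cannot lower the ratio, so $\mu(B)<\mu(S\cap\partial B)$. Therefore
$$|B|\le r\,|S\cap\partial B|,\qquad r=1+CK_0n^{-3/2}.\tag{4}$$
In the downward case, the same strict inequality shows that the lower cover of a pyramid in $S$ has another neighbour in $S$.

**Lemma 8.** Let $X_0,\dots,X_J,E\subseteq S$ and $4(r-1)\le\gamma\le1$. Suppose that for each $j<J$ some $B_j\subseteq\partial S$ satisfies $S\cap\partial B_j\subseteq X_{j+1}$ and $|B_j|\ge(1+\gamma)|X_j\setminus E|$. Then $\nu(X_0)\le e^{-\gamma J/4}+J\nu(E)$.

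**Proof.** By (4), $\nu(X_j)\le\nu(E)+e^{-\gamma/4}\nu(X_{j+1})$. ∎

Unless stated otherwise, $X_j$ will be the part of $S$ within distance $2j$ of $X_0$.

Let $\omega_p\in[0,1]$ be site weights of total variation $O(1)$, supported in $[2,2n-2]$. Let $V(x)$ be the total weight of the valleys of $x$. The weight of the valleys minus that of the peaks is
$$Z(x)=\tfrac12\sum_p(\omega_{p-1}-2\omega_p+\omega_{p+1})x_p=O(1).$$

**Lemma 9.** On words with $V\ge C$ there is a Markov kernel that flips one valley $p$, chosen with probability $(1+O(1/V))\omega_p/V$, and under which a word $y$ receives total probability
$$1-Z(y)/V(y)+O(V(y)^{-2}).$$
The same holds for flipping peaks, with the sign of $Z$ reversed.

**Proof.** Let $G^+$ and $G^-$ be the sums of $\omega_p^2(\eta_{p+2}-\eta_{p-1})/2$ over valleys and over peaks. Each is $O(V)$ and changes by $O(1)$ under a flip. Moreover
$$G^++G^-=\tfrac14\sum_p\omega_p^2\bigl[(\eta_{p+2}-\eta_{p-1})-(\eta_p\eta_{p+1}\eta_{p+2}-\eta_{p-1}\eta_p\eta_{p+1})\bigr]=O(1),$$
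by summation by parts.

Flipping the valley $p$ changes $V$ by $\omega_p(\eta_{p+2}-\eta_{p-1})/2$, up to errors whose sum over $p$ is $O(1)$. Give the edge from $x$ to $x+p$ weight $\omega_p/\sqrt{V(x)V(x+p)}$. Up to $O(V^{-2})$, the weight leaving a word is $1-G^+/(2V^2)$, and the weight entering it is $1-Z/V+G^-/(2V^2)$. The first expression changes by $O(V^{-2})$ under a flip. Normalize the outgoing weights and use $G^++G^-=O(1)$. ∎

### 4.2 Long runs

Lemma 9 says nothing about stretches with few corners, so we treat these first.

**Lemma 10.** Fix a constant $g_0$, and let $b\ge\log^3n$. In the downward case, let $X$ consist of the paths having a stretch that begins with $U^b$, ends with $D^b$, has at most $g_0$ corners and stays at height at least $b$. In the upward case, exchange $U$ and $D$ and omit the height condition. Then $\nu(X)\le n^Ce^{-c\sqrt b}$.

**Proof.** We give the downward case. Fix the position of the stretch, and remove $b/2$ steps from each end to obtain an interval $I$.

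*At least two peaks.* Let $X_j$ consist of the paths of $S$ that are within distance $2j$ of a path with such a stretch and have at least two peaks in $I$, for $j\le b/20$. These paths have no corner at the ends of $I$, and all their peaks in $I$ can be flipped. Placing $q$ opposite letters in a run costs distance at least $cq^2$, so they have $g=O(\sqrt b)$ peaks in $I$.

Let $B_j$ be obtained from $X_j$ by flipping peaks in $I$. On $I$, its members are at least two flips below the single-peak word. Hence $S\cap\partial B_j\subseteq X_{j+1}$.

Suppose that $s$ of the $g$ peaks of $x$ are adjacent to a valley. Each image of $x$ has at most $g$ valleys in $I$, and $s$ images have at most $g-1$. Let each image share one unit equally among its preimages. Then $x$ receives at least $1+s/g^2$, which is at least $1+1/(10g)$ when $s\ge g/10$.

For the paths with $s<g/10$, use only the moves $UUDD\to UDUD$. There are $g-s$ of them, and each image has at most $1+2s$ preimages under such moves. As $g-s\ge2(1+2s)$, these paths have at least twice as many images as members.

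Together the two bounds give $|B_j|\ge(1+c/\sqrt b)|X_j|$. By Lemma 8, $\nu(X_0)\le e^{-c\sqrt b}$.

*One peak, at $p$.* For $b/2\le j\le b$, let $P_j$ be the set of paths in $S$ with $U^jD^j$ centred at $p$. Take
$$B=\{x-p:x\in P_{j-1}\}\cup\{x-q:x\in P_j,\ q\ne p\}.$$
The union is disjoint. Its second part has at least $1/n$ times as many members as $P_j$ has non-pyramids.

The neighbours of $B$ in $S$ lie in $P_{j-1}$ or in a set $E$ covered by the first case, with $b/8$ in place of $b$. The set $P_j$ contains at most one pyramid, and if it contains one then $E$ is nonempty. So (4) gives
$$\nu(P_j)\le n(r-1)\nu(P_{j-1})+3n\nu(E).$$
Since $n(r-1)=o(1)$, iteration finishes the proof.

The upward case is identical and has no exceptional paths: a path with a single valley has area at least $cn^2$. ∎

### 4.3 Good paths

Put $d(t)=\min(t,2n-t)$.

**Definition.** A path is *$\lambda$-regular* if, for all sites $u,v$,
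$$x_u\le\lambda\sqrt n,\qquad |x_u-x_v|\le\lambda\sqrt{\frac{n|u-v|}{\min(d(u),d(v))}} .$$
It is *$\lambda$-good* if, in addition, the following holds for each interval $I$ of at most $n^{0.1}$ sites on which $x\ge2$. The number of peaks in $I$ is at most $|I|/4+\lambda n^{0.09}$, and, when $d\ge n^{0.999}$ on $I$, at least $|I|/4-\lambda n^{0.09}$.

Set $K=(K_0\log^2n)^3$.

**Theorem 11.** The number of paths in $S\cup\partial S$ that are not $\sqrt K$-good is a tiny multiple of $|S|$.

**Proof.** Neighbours of a $K^{1/3}$-good path are $\sqrt K$-good. So it suffices to show that all but a tiny fraction of $S$ is $K^{1/3}$-good.

*Regularity.* In the downward case, let $\Phi(x)$ be the maximum of $|x_v-x_u|/\sqrt{v-u}$ over $u<v$. In the upward case, let it be the maximum of
$$\frac{x_v-x_u}{\sqrt{n(v-u)/v}}\qquad\text{and}\qquad\frac{x_u-x_v}{\sqrt{n(v-u)/(2n-u)}} .$$
In both cases $x$ is $\Phi(x)$-regular. We show that, for $\lambda\ge K^{1/3}$,
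$$\nu(\Phi\ge\lambda)\le n^C\bigl(e^{-c\lambda}+\nu(\Phi\ge2\lambda)\bigr).\tag{5}$$
Iterating (5) shows that $\nu(\Phi\ge K^{1/3})$ is tiny.

Consider the paths with $\lambda\le\Phi<2\lambda$ whose maximum is attained at a fixed pair $u<v$. By left–right symmetry we may assume $x_u<x_v$. Put $t=v-u$ and $\tau=t/1000$.

In the downward case, set $\psi=\lambda$ and call $v$ the centre. We have $x_s\le x_u+\Phi\sqrt{s-u}$ for $s\ge u$, with equality at the centre.

In the upward case, first note that $t\le v/100$. Otherwise $x_v\ge\lambda\sqrt n/10$. By the bound on the area, $x$ falls to half that height within $o(n)$ steps of $v$, moving towards the farther end. This gives a quotient larger than $2\lambda$. Set $\psi=\lambda\sqrt{n/v}$ and call $u$ the centre. We have $x_s\ge x_v-\Phi\sqrt{n(v-s)/v}$ for $s\le v$, with equality at the centre.

In both cases $t\ge\psi^2$, so $\zeta=\psi/\sqrt\tau=O(1)$. The second difference of $x$ at the centre, with span $\tau$, has magnitude at least $c\psi\sqrt\tau$. It is negative in the downward case and positive in the upward case. By the bound on $\Phi$, this remains true if the centre moves right by at most $c_1\tau$, for a small constant $c_1$.

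Let $\omega$ be the tent of height 1 and half-width $\tau$, averaged over these centres. Its second differences are $O(\tau^{-2})$. Thus every $y$ within distance $J=c_2\psi\tau^{3/2}$ of $x$ has $|Z(y)|\ge c\zeta$, with the sign just described, if $c_2$ is small.

Suppose also that $\Phi(y)<4\lambda$.

- In the downward case, the mean height of $y$ on the support of $\omega$ is at least $0.8\lambda\sqrt t$, and its oscillation there is at most $0.3\lambda\sqrt t$. So it stays above $\lambda\sqrt t/2$. All its runs have length $O(\psi^2)$.
- In the upward case, $x\ge x_u$ on $[u,v]$, and passing to $y$ changes averages over $c_1\tau$ sites by a small multiple of $\tau$. So $y$ has at least $c\tau$ up-steps in $[u,u+\tau/2]$. Its runs of up-steps there have length $O(\psi^2)$.

In either case $V(y)\ge c\zeta^{-2}-1$.

By Lemma 9, any set of such paths with $V\zeta\ge C$ expands by a factor $1+\gamma$, where $\gamma=c\zeta/\tau$. Here $\gamma\ge4(r-1)$ and $\gamma J\ge c\lambda^2$.

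If instead $V(y)\zeta<C$, then $\zeta\ge c$ and $V(y)=O(1)$. On the interval where $\omega$ exceeds a small constant, $y$ has $O(1)$ corners. In the downward case this interval contains a run $U^{c\tau}$ followed later by a run $D^{c\tau}$. Otherwise, changing a small fraction of its letters would give a word $D^iU^j$, contradicting $Z\le-c$. The upward case is symmetric. So $y$ is covered by Lemma 10, with $b\ge c\lambda^2$.

Lemma 8, with $E$ consisting of these last paths and those with $\Phi\ge4\lambda$, gives (5).

*Peaks.* Fix $I$, put $D=n^{0.02}$, and let $I'$ be $I$ without its last $D+1$ sites. For $j\le D$ let $C_j=\sum_{s\in I'}\eta_s\eta_{s+j}$. Then
$$C_{j+1}-C_j=2\sum_{p\in I'+j}\eta_{p-j}\bigl(\mathbf1_{p\text{ valley}}-\mathbf1_{p\text{ peak}}\bigr).$$
Suppose that this exceeds $n^{0.06}$ in absolute value. Peaks and valleys alternate. So for one value of $\eta_{p-j}$ valleys outnumber peaks by $cn^{0.06}$, and for the other value peaks outnumber valleys by as much.

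Use only the flips at sites with the value that favours our direction. They do not change $\eta_{p-j}$. Any flip changes these counts, and the number of unflippable peaks in $I$, by $O(1)$. Counting degrees gives expansion $1+cn^{-0.04}$ up to distance $cn^{0.06}$. By Lemma 8 the event has tiny probability.

Outside these events, $C_j=C_1+O(n^{0.08})$ for all $j\le D$, and so
$$\sum_{s\in I'}(x_{s+D}-x_s)^2=D^2\bigl(C_1+O(n^{0.08})\bigr).$$
The left side is nonnegative. If $d\ge n^{0.999}$ on $I$, regularity bounds it by $KD^2n^{0.081}$. The number of peaks in $I$ is $(|I|-C_1)/4+O(D)$, and the result follows. ∎

## 5. A flow between smoothed levels

Put $\rho=W_{k+1}/W_k$ and
$$\delta=K^{-C_1},\qquad\vartheta=K^{-C_2},\qquad\sigma=\vartheta n^{3/2},\qquad L=nK^{-C_3},$$
where $C_1$ is large, $C_2$ is large in terms of $C_1$, and $C_3$ is large in terms of $C_2$. We write $A\lesssim B$ for $A\le K^CB$ with $C$ independent of these three constants.

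Let $\varphi(z)$ be the probability distribution on the integers proportional to $\exp(-(z-K\sigma)^2/2\sigma^2)$. Put $\varphi_j(x)=\varphi(j-a(x))$.

Let $\mathscr X$ be the set of $K$-good paths with $0\le k-a(x)\le2K\sigma$. Its *fringe* consists of its members that are not $K/3$-good or have $|k-a(x)-K\sigma|>K\sigma/2$. Only fringe paths have neighbours outside $\mathscr X$. At most $4^ne^{-cK}$ paths fail to be $\sqrt K$-good. So, by Lemma 5, the $\varphi_k$-weight of $\mathscr X$ is $(1+o(1))W_k$, and that of the fringe is a tiny multiple of $W_k$.

A *flow* $J$ gives nonnegative weights to the edges from $x$ to $x+p$. Its *divergence* is inflow minus outflow.

**Theorem 12.** There is an absolute constant $\delta_0>0$ with the following property. For every function $E$ on $\mathscr D_n$ with increments at most $\delta_0n^{-3}$, there are a flow $J$ and a function $E'$ with increments at most $\delta_0n^{-3}/4$ such that, on $\mathscr X$,
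$$\operatorname{div}J=\varphi_{k+1}-\rho\varphi_k+(E+E')\varphi_k .$$
On $\mathscr X$ the inflow is at most $(1+\vartheta)\varphi_k$ and the outflow is at most $2\varphi_k$.

The inflow bound says that the flow moves the distribution one level up while spending about one flip per path. We first build it on a grid, and then fill in the blocks between grid points.

### 5.1 The grid

Fix an offset $o\in\{1,\dots,L\}$. Let $t_1,\dots,t_M$ be the sites of $[1,2n-1]$ congruent to $o$ modulo $L$. The number $M\le3n/L$ is polylogarithmic.

Consider height vectors $h$ with $h_i\equiv t_i\pmod2$ and $0\le h_i\le\min(3K\sqrt n,d(t_i))$. Let $h+\mathbf e_i$ denote raising $h_i$ by 2. The *fibre* of $h$ is the set of paths with these grid heights, and $N(h)$ is its size. Put
$$A(h)=\tfrac12\Bigl(L\sum_ih_i-n\Bigr),\qquad\pi(h)=N(h)\varphi(k-A(h)),\qquad\varkappa=L^2/\sigma^2 .$$

**Lemma 13.** Let $g=1+O(\varepsilon)$ have mean 1 under $\pi$, and suppose that $|g(h+\mathbf e_j)-e^\varkappa g(h)|\le\delta_1L^2/n^3$, where $\delta_1$ is a small absolute constant. Then there are numbers $\Lambda(h,i)\ge0$ with
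$$\sum_i\Lambda(h,i)\le\pi(h),\qquad\sum_i\Lambda(h-\mathbf e_i,i)-\sum_i\Lambda(h,i)=\pi(h)(g(h)-1).$$

**Proof.** Write
$$b_i(h)=\frac{\pi(h+\mathbf e_i)}{\pi(h)}=\beta_i(h)\psi(h),\qquad\beta_i(h)=\frac{N(h+\mathbf e_i)}{N(h)},$$
with $\beta_i=0$ for a forbidden move. Then $\psi=1+O(\varepsilon)$ and $\psi(h+\mathbf e_i)=e^{-\varkappa}\psi(h)$.

Let $w_i=i(M+1-i)$. The *first chain* raises coordinate $i$ at rate $w_ib_i$ and lowers it, when allowed, at rate $w_i$. It is reversible for $\pi$. The *second chain* has its raising rates multiplied by $e^\varkappa$. It is reversible for $\pi g^+$, where $g^+=1+O(\varepsilon)$ has mean 1.

*The coupling.* We couple the chains on states $(h,0)$, where both are at $h$, and $(h,i)$, where the second is at $h+\mathbf e_i$. They move together whenever possible. From $(h,0)$, the extra moves of the second chain lead to the states $(h,j)$.

In state $(h,i)$, the second chain raises $j$ at rate $w_j\beta_j(h+\mathbf e_i)\psi(h)$. By Lemma 3, the first chain has an excess raising rate at $i$, the second has excess rates at $i\pm1$, and all other raising rates agree.

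By (1) and (3), the excess at $j=i\pm1$ is at most $(4+O(\varepsilon))w_j/L$. Here we use the improved form of (3) when $h_j\le n^{0.2}$, and Lemma 3(b) for end blocks. By (1) and (2), the excess at $i$ is at least $(8-O(\varepsilon))w_i/L$. This last bound also holds next to an end block of length $T<L/100$, because the ratio in Lemma 3(b) drops by at least $1/(T+1)$ when $b$ grows by 2.

Since $2w_i-w_{i-1}-w_{i+1}=2$, the excess at $i$ exceeds the other two together by at least $4/L$. Pair each excess move of the second chain at $j$ with an excess move of the first, reaching $(h+\mathbf e_i,j)$. The remaining excess leads to $(h+\mathbf e_i,0)$, at rate at least $4/L$. A lowering move available only to the second chain leads to $(h,0)$. This defines an irreducible chain.

*The perturbation.* For $0\le\theta\le1$, add to its balance equations a signed current from $(h,0)$ to $(h,j)$ equal to
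$$\theta\,w_jb_j(h)\pi(h)\bigl[g(h+\mathbf e_j)-e^\varkappa g(h)\bigr].$$
The equations have a unique signed solution $\Lambda_\theta$ with the same total mass as $\pi$, and it is continuous in $\theta$. Its first marginal is $\pi$. Its second marginal is $\pi((1-\theta)g^++\theta g)$, because for this measure the added current cancels the net current along every edge.

Suppose that $\Lambda_\theta\ge0$. Let $s$ be the minimum of $\Lambda_\theta(h,0)/\pi(h)$, and consider the balance equation at a minimizing state. By reversibility, common moves give a nonnegative net inflow. By the formula for the second marginal, the states $(h-\mathbf e_i,i)$ have total mass at least $(\frac12-s)\pi(h)$. Hence
$$\frac4L\Bigl(\frac12-s\Bigr)\le CM^3\Bigl(\varkappa s+\frac{\delta_1L^2}{n^3}\Bigr).$$
For small $\delta_1$ this gives $s\ge c\sigma^2/n^3$, and then $(e^\varkappa-1)s\ge2\delta_1L^2/n^3$.

So the total current from each $(h,0)$ to each $(h,j)$ is positive, at $\theta$ and at nearby parameters. At those parameters the solution is stationary for an irreducible chain with nonnegative rates, and is therefore positive. The set of $\theta$ with $\Lambda_\theta\ge0$ is thus open and closed, and it contains 0. Take $\Lambda=\Lambda_1$. ∎

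### 5.2 Inside a block

Consider a uniform nonnegative walk of $T$ steps with fixed ends, indexed from either end. Let $p_s,q_s$ be the conditional probabilities that step $s$ is up or down, given the earlier steps. Put $\xi_s=\mathbf1_{\eta_s=1}-p_s$.

If $p_sq_s=0$, set $m_s=0$. Otherwise the continuations $UD$ and $DU$ have the same positive probability $r_s$, and we set $m_s=p_sq_s/r_s$. Checking the four possible pairs of steps gives
$$\xi_s-m_s\xi_{s+1}=m_s\bigl(\mathbf1_{s\text{ peak}}-\mathbf1_{s\text{ valley}}\bigr).\tag{6}$$
The number $m_s$ depends only on $s$ and $x_{s-1}$. So (6) telescopes: $\xi_t$ is the divergence of the flow with weight $m_t\cdots m_s$ on flips at each site $s\ge t$.

If $p^U,p^D$ are the two possible values of $p_{s+1}$, then $1/m_s=1+p^D-p^U$. Lemma 3(a) gives
$$m_s\le1,\qquad m_sp_{s+1}\le p_s,\qquad m_sq_{s+1}\le q_s.\tag{7}$$

Call a block *long* if $T\ge n^{0.95}$. In a long block, $p_1$ and $q_1$ are at least $1/5$ when positive, by (1). Put
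$$\gamma_s=m_1\cdots m_s,\qquad\bar\xi=n^{-0.8}\sum_{s\le n^{0.8}}\gamma_s\xi_{s+1}.$$

**Lemma 14.** Along a long block of a $K$-good path, $\bar\xi=O(\varepsilon)$ and
$$\sum_{s\text{ peak}}\gamma_s\le(1+O(\varepsilon))\min(p_1,q_1)\,L/4 .$$

**Proof.** Call a site *low* if its height is at most $n^{0.2}$. While at least $n^{0.9}$ steps remain, (1) and (2) give $m_s\le1-(1-O(\varepsilon))/(T-s)$. Immediately after a low site they give $m_s\le1-cn^{-0.4}$. After any other site, $p_s=\frac12+O(\varepsilon)$.

Thus the low sites in this range have total $\gamma$-weight $O(n^{0.4})$. Since $\gamma$ is nonincreasing, summation by parts gives $\sum_{s\le n^{0.8}}\gamma_s\eta_{s+1}=O(K\sqrt n)$. These facts prove the first claim.

If the first $\sqrt n$ sites are all low, then $\gamma$ is tiny afterwards. Otherwise, apply (7) up to the first site that is not low, and the bound on $m_s$ from there on. In both cases
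$$\gamma_s\le\min(p_1,q_1)\bigl(2(1-s/T)+O(\varepsilon)\bigr)\qquad(s\ge\sqrt n).$$
Cut the block into intervals of $n^{0.1}$ sites. Those that reach height at most 1 consist of low sites. In the others, the density of peaks is at most $\frac14+\varepsilon$. Summation gives the second claim. ∎

**Lemma 15.** For $g$ as in Lemma 13, there is a flow with divergence $\varphi(k-A(h))(g(h)-1)/L$ on the fibre of each $h$. Its inflow at a $K$-good path is at most $(1+O(\varepsilon))\varphi(k-A(h))$.

**Proof.** We carry mass $\Lambda(h,i)/L$ from the uniform distribution on the fibre of $h$ to that on the fibre of $h+\mathbf e_i$. First we gather it on the paths with a valley at $t_i$, then we flip that valley, and finally we spread it out.

Index the two adjacent blocks away from $t_i$. Let $\xi,p$ and $\xi',p'$ refer to their first steps, with the unprimed block long. Gathering requires divergence $\Lambda(h,i)/(LN(h))$ times
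$$\Bigl(1+\frac\xi p\Bigr)\Bigl(1+\frac{\xi'}{p'}\Bigr)-1=\frac{\xi-\bar\xi}p\Bigl(1+\frac{\xi'}{p'}\Bigr)+\frac{\bar\xi}p+\Bigl(1+\frac{\bar\xi}p\Bigr)\frac{\xi'}{p'} .$$
By (6), $\xi-\bar\xi$ is the divergence of a flow bounded by 1 on the first $n^{0.8}$ sites, and $\bar\xi$ is that of a flow bounded by $\gamma_s$. Each factor in parentheses on the right is nonnegative by (7), and is unaffected by the flow it multiplies. So the required flow exists. Spreading is the same, using $1-(1-\xi/q)(1-\xi'/q')$ in the upper fibre.

The number of edges between the fibres is $N(h)pp'=N(h+\mathbf e_i)qq'$. By Lemma 3(a), $p'+q'\ge1$, so this number is at least $c\min(N(h),N(h+\mathbf e_i))$. Also $\Lambda(h,i)\le2\min(\pi(h),\pi(h+\mathbf e_i))$. Hence, for a grid point adjacent to a short block, all its flows are $O(\varphi(k-A(h))/L)$ per edge. It follows that the short blocks, the grid flips and the terms $\xi-\bar\xi$ contribute $O(\varepsilon)\varphi(k-A(h))$ in all.

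By Lemma 14, each long block contributes inflow at most $(1+O(\varepsilon))\Lambda(h,i)/(4N(h))$ to gathering at $t_i$, and similarly for spreading. There are two blocks at each grid point. Since $\sum_i\Lambda(h,i)\le\pi(h)$ and $\sum_i\Lambda(h-\mathbf e_i,i)\le\pi(h)g(h)$, the bound follows. ∎

### 5.3 Averaging the offsets

A bound on increments need only be checked on $K$-regular paths. Indeed, these form a sublattice. If $x<y$ are both regular, choose a site with $x_p<y_p$ and $x_p$ least; then $x+p$ is regular. So regular paths are joined by shortest routes within their own set. A function $E'$ with increments at most $\lambda$ there extends to $\mathscr D_n$ as $\min_y(E'(y)+\lambda\operatorname{dist}(x,y))$.

**Proof of Theorem 12.** We may assume that $E$ vanishes at some regular path. Let $A_o(x)$ be the value of $A$ on the grid heights of $x$ for offset $o$, and put $d_o=a-A_o$. Each site belongs to exactly one grid. Hence the average of $d_o(x)$ over $o$ is zero, and the average increment of $d_o$ is at most 2. On $K$-regular paths,
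$$|d_o|\le D:=CKn\sqrt L .$$

The function $E_o=E+\delta_0n^{-3}d_o$ is nondecreasing on each fibre. Let $\bar E_o(h)$ be its mean there. Revealing the steps in order writes $E_o-\bar E_o$ as $\sum_t\alpha_t\xi_t$, where $\alpha_t$ depends only on earlier steps. By Lemma 3(a), $0\le\alpha_t\le2\delta_0Ln^{-3}$. So (6) gives a flow with divergence $E_o-\bar E_o$ and inflow $O(L^2/n^2)$.

The same coupling shows that $\bar E_o$ changes by at most $5\delta_0Ln^{-3}$ under a grid move. Put
$$u(h)=\frac{\varphi(k+1-A(h))}{\varphi(k-A(h))}+\bar E_o(h),$$
and let $c_o$ be its mean under $\pi$. The quotient grows by $(1+O(\varepsilon))L/\sigma^2$ when a grid point is raised. Hence $g=1+L(u-c_o)$ satisfies the hypotheses of Lemma 13, with $\delta_0=\delta_1/6$.

Add the flow of Lemma 15 to $\varphi(k-A_o)$ times the flow within the fibres, and let $J$ be the average over $o$. With $z=k-a(x)$,
$$\frac{\operatorname{div}J}{\varphi(z)}=\operatorname*{avg}_o\frac{\varphi(z+d_o+1)+\varphi(z+d_o)\bigl(E+\delta_0n^{-3}d_o-c_o\bigr)}{\varphi(z)}.\tag{8}$$

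Put $\lambda=Kn^{3/2}/\sigma^2$. On regular paths $\lambda D$ is small, and the derivatives of order $j$ of $\varphi(z+d)/\varphi(z)$ are $O(\lambda^j)$. Also $E$ and $c_o-1$ are $O(\lambda)$. Irregular paths have tiny relative weight in the mean $c_o$, by Lemma 5. Replacing $A_o$ by $a$ in that mean therefore shows that $c_o=\bar c+O(\lambda^2D)$, with $\bar c$ independent of $o$.

Expand (8) in $d_o$, with $\bar c$ in place of $c_o$. The constant term is $\varphi_{k+1}/\varphi_k+E-\bar c$, and the linear term averages to zero. The remainder, and the term in $c_o-\bar c$, have increments $O(\lambda^3D)$ after averaging. For large $C_3$ this is at most $\delta_0n^{-3}/4$. Together with the constant $\rho-\bar c$, they define $E'$.

The inflow is at most $(1+O(\varepsilon+\lambda D+L^2/n^2))\varphi_k$. The outflow bound follows because the divergence is $o(\varphi_k)$. ∎

## 6. Back to exact levels

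Define $f$ on levels $k$ and $k+1$ as $\mathbf1_{S\cup\partial S}$ in the upward case and $-\mathbf1_{S\cup\partial S}$ in the downward case. In both cases $f(y+p)-f(y)\in\{0,1\}$. An edge where this difference is 1 is a *boundary edge*.

Call a quantity *negligible* if it is a tiny multiple of $|S|$. Pyramids on central levels are not good, so tightness and Theorem 11 give
$$\mathcal D:=\sum_{a(y)=k+1}f(y)-\rho\sum_{a(y)=k}f(y)\le\text{negligible}.\tag{9}$$
To apply Theorem 12, we extend $f$ to $\mathscr X$ by raising each path at random until it reaches the required level.

### 6.1 Raising a path

In this subsection $\ell$ and $\sigma$ are arbitrary, subject to
$$\frac n{\operatorname{polylog}n}\le\ell\le\frac n{K^{12}},\qquad\sigma\ge\frac{n^{3/2}}{\operatorname{polylog}n},\qquad\varsigma:=\frac{K^2\sigma\sqrt n}{\ell^2}\le\frac1K .$$
All paths have height $O(K\sqrt n)$.

Let $B=[t,t+\ell]$. Number the $D$'s of the path from the left, and form a *pool* from those with numbers in $t/2+[\ell/16,3\ell/16]$. Up to $O(K\sqrt n)$ positions, these are the $D$'s in $t+[\ell/8,3\ell/8]$. Numbering from the right, form the mirror-image pool of $U$'s, in $t+[5\ell/8,7\ell/8]$.

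Choose uniformly an ordered list of $m=11K\sigma/\ell$ distinct letters from each pool. At stage $s$, exchange the $s$th chosen $D$ with the $s$th chosen $U$ by adjacent transpositions. First move the $D$ right until it has passed the $U$; then move the $U$ left to the old position of the $D$. Transpositions of equal letters are not counted, and every other one flips a valley. Each stage makes at least $\ell/5$ flips.

Let $\Gamma^B_zx$ be the path after $z$ flips. A *history* consists of a starting path, the two lists and a time $z$. Its *weight* is the probability of the lists, and its *$\varphi$-weight* has the extra factor $\varphi(z)$.

**Lemma 16.**

(a) For the same lists, $\Gamma_z^B(x+p)$ covers $\Gamma_z^Bx$. They differ either by exchanging the same two letters, at a site within distance 1 of $p$, or by the next flip of the process. The second case occurs only if one of the two letters is on a list.

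(b) The histories that reach a given $y$ in a given stage, with a given next flip, have weight $O(1)$. For any translate of $\varphi$, those that reach $y$ with a given next flip have $\varphi$-weight $O(1/\ell)$, and those that reach $y$ have $\varphi$-weight $O(1)$.

(c) Let $y$ be $K$-good, with $y\ge\sqrt n/(3K^2)$ and $d\ge n/(3K^2)$ on $B$. Then the histories reaching $y$ have $\varphi$-weight $1+O(\varsigma+\varepsilon)$, even if $\varphi$ is translated by at most $\sigma$.

(d) If $y$ is $\lambda$-good, with $\sqrt K\le\lambda\le K/3$, then the histories reaching $y$ from a path that is not $2\lambda$-good have tiny weight.

**Proof.** (a) The paths $x$ and $x+p$ have the same numbered letters, with one pair $DU$ reversed. A moving $D$ passes this pair with one flip in each path: $DDU\to DUD$ and $DUD\to UDD$. So does a moving $U$: $DUU\to UDU$ and $UDU\to UUD$. The first alternative is preserved. If the pair contains a listed letter, then during that letter's stage the lower process reaches the word the upper one had a flip earlier. It stays one flip behind from then on.

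(b), (c) Count backwards from $y$, with next flip at $q$ and stage $s$. Let $\tau(q)$ be the probability that $q$ lies between independent uniform points of the two pool intervals. Then $\sum_q\tau(q)=\ell/2+O(1)$.

If the $D$ is moving, it may have started at any position of the left interval before $q$, and its partner may be any $U$ of the right interval after $q$. If the $U$ is moving, its target may be any position of the left interval before $q$, and it may have come from any $D$ of the right interval after $q$. Each case has $\frac12\tau(q)(\ell/4)^2+O(\ell K\sqrt n)$ possibilities, of probability about $(\ell/8)^{-2}$.

Each earlier stage is undone by selecting a $U$ in the left interval and a $D$ in the right one. Each selection has $\ell/8+O(K\sqrt n)$ possibilities, of probability $1/(\ell/8+O(m))$. All earlier stages together give a factor $1+O(\varsigma)$. The total weight is therefore at most $4\tau(q)+O(\varsigma+\varepsilon)$. Since stages are at least $\ell/5$ flips apart, (b) follows.

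In (c), all these backward choices give nonnegative paths, so the count is also a lower bound. By Hoeffding's inequality, the elapsed time is $s\ell/2+O(n^{1.3})$ outside a tiny weight. Summing $\varphi$ over the stages gives $(8\tau(q)+O(\varsigma+\varepsilon))/\ell$ for each valley $q$. Valleys have density $\frac14+O(\varepsilon)$, which proves (c).

(d) In the backward count, the changed positions are sampled uniformly, with density at most $n^{-1/2}$. Outside a tiny weight, every interval of length $j$ contains at most $K^{1/3}\sqrt j$ of them. Undoing the unfinished stage changes each height and each peak count by $O(1)$. Since the starting path lies below $y$, all the conditions for goodness follow. ∎

### 6.2 Choosing where to raise

Return to $\sigma=\vartheta n^{3/2}$, and put $\ell=n/K^{30}$ and $\ell^*=n/K^{12}$. A *zone* is an interval $B=[t,t+\ell]$ with $t+2\ell\le2n$. Let $B^*$ be the next $\ell^*$ steps.

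We choose zones with weights that strongly favour high places and change slowly with the path. Put
$$\theta_p(x)=\exp\Bigl(K^3\min\bigl(x_p/\sqrt n,\ d(p)/n\bigr)\Bigr),\qquad\varpi(x,p)=\frac{\theta_p(x)}{\sum_q\theta_q(x)} .$$
On $K$-regular paths, $\theta_p$ varies by a bounded factor over distance $2\ell^*$. This is immediate where $d(p)\le n/K^3$, and follows from regularity elsewhere.

Let $\theta_B$ be the mean of $\theta_p$ over $t+\ell<p<t+2\ell$. Within each residue class of $t$ modulo $2\ell$, let $\chi_B$ be proportional to $\theta_B$, with total $1/(2\ell)$. Then $\sum_B\chi_B=1$, and $\chi_B$ does not depend on the path strictly inside $B$. On regular paths:

- $\chi_B\asymp\varpi(x,p)=O(1/\ell^*)$ for $p\in B\cup B^*$;
- the increments of $\chi_B$ are $\lesssim n^{-3/2}\chi_B$;
- the raising process changes $\varpi$ by a bounded factor.

Call $B$ *active* for $x$ if $x_t\ge\sqrt n/(2K^2)$ and $d(t)\ge n/(2K^2)$. A regular path of area at least $k/2$ has a site with $\theta_p\ge e^K$, so its inactive zones have tiny weight. For an active zone of a good path, the hypotheses of Lemma 16(c) hold on $B$ and on $B^*$.

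For $x\in\mathscr X$ and $j\in\{k,k+1\}$, define
$$F_j^B(x)=\mathbb Ef\bigl(\Gamma^B_{j-a(x)}x\bigr),\qquad F_j=\sum_B\chi_BF_j^B,$$
and let $F_j=0$ outside $\mathscr X$. Unmarked sums below are over $\mathscr X$.

By Theorem 11 and Lemma 16(b,d), the fringe contributes negligibly to $\sum\varphi_j|F_j^B|$. We may thus discard fringe terms, inactive zones, and values of $f$ at paths that are not good, whenever their additional coefficients are polynomially bounded.

All remaining errors will be compared with the weighted boundary
$$\mathcal B=\sum_{\text{boundary edges }(y,\,y+p)}\varpi(y,p).$$
Draw zones $B,B'$ independently with law $\chi(x)$, and raise $x$ independently in each to paths $y,y'$ of area $k$. Let
$$\Omega(x)=\mathbb E\bigl[\mathbf1_{B\cap B'=\emptyset}\,|f(y)-f(y')|\bigr].$$

**Lemma 17.** We have $F_{k+1}\ge F_k$ and, on edges within $\mathscr X$,
$$F_{k+1}(x+p)-F_k(x)\ge-K^Cn^{-3/2}\Omega(x).$$
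Up to negligible terms,
$$\sum\varphi_k(F_{k+1}-F_k)\lesssim\mathcal B,\qquad\sum\varphi_k\Omega\lesssim\sigma\mathcal B .$$

**Proof.** The first inequality is the monotonicity of $f$. By Lemma 16(a), $F^B_{k+1}(x+p)\ge F^B_k(x)$. The change in the weights costs at most $K^Cn^{-3/2}\sum_B\chi_B|F_k^B-F_k|$. The zones meeting any given zone have total weight $o(1)$, so the triangle inequality bounds this last sum by $2\Omega$.

The first summed estimate is Lemma 16(b). For the second, note that processes in disjoint zones commute. With $z=k-a(x)$, the paths $\Gamma_u^B\Gamma_{z-u}^{B'}x$, $0\le u\le z$, lead from $y'$ to $y$ on level $k$, and consecutive ones have a common upper cover. By Lemma 16(b), a given edge with its site in $B$ is used with total $\varphi$-weight $O(m)$. Indeed, there are $m$ stages in $B$, and the sum over histories in $B'$ is bounded. The same holds in $B'$. Summing over zones gives $O(m\ell\mathcal B)$. ∎

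### 6.3 An isoperimetric inequality

**Lemma 18.** Let $g$ be a function on the words of length $\ell$ with given letter counts, vanishing on words with a run longer than $K^6$. If $\bar g$ is its mean, then
$$\sum_u|g(u)-\bar g|\lesssim\sqrt\ell\sum_{u,p}|g(u+p)-g(u)| .$$

**Proof.** Reveal the heights at successive dyadic midpoints. By Jensen's inequality, the left side is at most a sum over dyadic intervals. The term for an interval measures the fluctuation of the conditional mean of $g$ given its midpoint, with the word outside the interval fixed.

For an interval of length $t$, let $n_h$ count the fillings with midpoint $h$, and let $G(h)$ be the mean of $g$ on them. The sequence $n_h$ is log-concave, and its mode $h_0$ carries at least a fraction $c/\sqrt t$ of the total. So any tail pointing away from the mode is at most $C\sqrt t$ times its first term. Therefore
$$\sum_hn_h|G(h)-G(h_0)|\le C\sqrt t\sum_h\min(n_h,n_{h+2})\,|G(h+2)-G(h)| .$$

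Exchanging a uniform $D$ of the left half with a uniform $U$ of the right half couples the two uniform distributions. Unless $g$ vanishes on both, there are at least $t/K^7$ choices of each letter. Perform the exchange by adjacent transpositions, as in Section 6.1. An edge, the two positions and the phase determine the starting word. So each edge has total load at most $2t^2(K^7/t)^2$. Sum the factors $\sqrt t$ over the dyadic scales. ∎

A *$B$-class* $Y$ consists of all words that agree with a given path outside the interior of $B$. Both $\chi_B$ and activity are constant on it. Let $f_Y$ be the mean of $f$ over the $K$-good paths of area $k$ in $Y$.

**Lemma 19.** Summing over active classes and their $K$-good paths of area $k$,
$$\sum_B\sum_Y\chi_B\sum_{y\in Y}|f(y)-f_Y|\lesssim n^{3/2}\mathcal B+\text{negligible}.$$

**Proof.** We remove the constraint on the area in $B$ by compensating in $B^*$. Fix the path outside $B\cup B^*$ and the height between them. Write the remaining part as $(u,v)$.

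Let $\mathscr U$ consist of the words on $B$ whose height changes over any $j$ steps are at most $K^3\sqrt j$. They stay positive and have runs of length at most $K^6$. The restrictions of good paths, and their neighbours, belong to $\mathscr U$.

Use the process on $B^*$ with width $\sigma^*=K^2\ell\sqrt n$, for which $\varsigma=K^{-2}$. The areas of words in $\mathscr U$ differ by less than $\sigma^*$. Fix $u_0\in\mathscr U$. Give a trajectory the Gaussian weight of the time $z$ at which it completes $u_0$ to area $k$, keeping only $|z-K\sigma^*|\le K\sigma^*/2$.

For each $u\in\mathscr U$, the trajectory contains a unique $v(u)$ that completes $u$ to area $k$. Apply Lemma 18 to $g(u)=f(u,v(u))$, extended by zero, and sum over trajectories.

On the left, Lemma 16(c) gives each good path $(u,v)$ weight at least $1/2$. For fixed $v$, replacing the constant $\bar g$ by $f_Y$ at most doubles the sum of absolute deviations.

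On the right, $(u,v(u))$ and $(u+p,v(u+p))$ have the common upper cover $(u+p,v(u))$. By Lemma 16(b), an edge in $B$ has load $O(1)$, and an edge in $B^*$ has load $O(\ell/\ell^*)$. Edges leaving $\mathscr U$ involve only values of $f$ at paths that are not good.

So the sum of deviations is $\lesssim\sqrt\ell$ times the number of boundary edges with sites in $B\cup B^*$, apart from negligible terms. The weight $\chi_B$ varies by a bounded factor on the good paths in question. Multiply by it and sum. ∎

### 6.4 Comparing the two differences

Put $\widetilde{\mathcal D}=\sum(\varphi_{k+1}F_{k+1}-\rho\varphi_kF_k)$.

**Lemma 20.** There is a function $E^*$ with increments at most $\delta_0n^{-3}/4$ such that
$$(1+\delta)\mathcal D\ge\widetilde{\mathcal D}+\sum\varphi_kF_kE^*+c\delta\mathcal B-\text{negligible}.$$
Moreover, $\sum(\varphi_{k+1}-\rho\varphi_k+E^*\varphi_k)$ is a tiny multiple of $W_k$.

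**Proof.** For the $B$-class of a $K$-regular path, let $R(j)$ count its words of total area $j$, and put $R'(j)=R(j+1)-\rho R(j)$. Define
$$E_B=\frac{(1+\delta)R'(k)-\sum_z\varphi(z)R'(k-z)}{\sum_z\varphi(z)R(k-z)},\qquad E^*=\sum_B\chi_BE_B,$$
with $0\le z\le2K\sigma$.

*Increments.* Lemma 4 allows us to replace $R$ by a Gaussian whose standard deviation is of order $\ell^{3/2}$. With Lemma 5, this gives $|E_B|\lesssim(\delta+\vartheta)n^{-3/2}$.

A flip strictly inside $B$ leaves $E_B$ unchanged. A flip outside $B$ translates $R$ by one, and changes $E_B$ by $\lesssim(\delta+\vartheta)n^{-3}$. A flip at an end of $B$ moves the mean and standard deviation by $O(\ell)$, and changes $E_B$ by $\lesssim(\delta+\vartheta)n^{-2}$. This last case concerns two zones, each of weight $\lesssim1/n$. Including the changes in $\chi_B$, the increments of $E^*$ are $\lesssim(\delta+\vartheta)n^{-3}$. Extend $E^*$ as in Section 5.3.

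*Discarded terms.* We may restrict attention to active classes containing a $\sqrt K$-good path of area within $2K\sigma+1$ of $k$. In such a class, conditioning on any area in this range costs at most $n^C\exp(CKn/d(t))$, by Lemma 4. Failure of $K/3$-goodness has probability at most $n^C\exp(-cK^2n/d(t))$. So only a tiny fraction of the words of each such area are not $K/3$-good paths.

*One class.* Let $Q$ be the peak-flipping kernel of Lemma 9, for the weights $\omega_p=4(p-t)(t+\ell-p)/\ell^2$ on $B$. Put $\iota(x)=\sum_yQ(y,x)$. On good paths $V=(1+O(\varepsilon))\ell/6$. Within the class, $Z$ is an affine function of the area, of slope $O(\ell^{-2})$ and size $\lesssim n^{-1/2}$. Thus $|\iota-\rho|\lesssim n^{-3/2}$, and the oscillation of $\iota$ over the relevant good paths is $\lesssim\vartheta n^{-3/2}$.

Apart from discarded terms, the contributions of the class to $\mathcal D$ and $\widetilde{\mathcal D}$ are $\chi_B$ times
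$$\mathcal Q+\sum_{a(y)=k}(\iota(y)-\rho)f(y)\qquad\text{and}\qquad\widetilde{\mathcal Q}+\sum\varphi_k(\iota-\rho)F_k^B,$$
where
$$\mathcal Q=\sum_{a(y)=k}\sum_pQ(y+p,y)\bigl(f(y+p)-f(y)\bigr),$$
$$\widetilde{\mathcal Q}=\sum_{x,p}\varphi_k(x)Q(x+p,x)\bigl(F_{k+1}^B(x+p)-F_k^B(x)\bigr).$$

Here $Q(x+p,x)=(6\omega_p+O(\varepsilon))/\ell$. In the first case of Lemma 16(a), distinct valleys of $x$ give distinct valleys of the raised path, displaced by at most 1. The second case concerns at most $2m$ valleys, of total $Q$-weight $O(m/\ell)$. By Lemma 16(b,c), the coefficient of each edge in $\widetilde{\mathcal Q}$ exceeds its coefficient in $\mathcal Q$ by $\lesssim\vartheta/\ell$.

Summing over all zones through a site shows that $\sum_{B,Y}\chi_B\mathcal Q\ge c\mathcal B$, up to negligible terms. Hence the terms $(1+\delta)\mathcal Q-\widetilde{\mathcal Q}$ contribute at least $(c\delta-K^C\vartheta)\mathcal B$.

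After subtracting $E_B\sum\varphi_kF_k^B$, the other terms in the class are $\sum_y\epsilon(y)f(y)$, where
$$\epsilon(y)=(1+\delta)(\iota(y)-\rho)-\sum_x\varphi_k(x)\Pr\bigl(\Gamma^B_{k-a(x)}x=y\bigr)\bigl(\iota(x)-\rho+E_B\bigr).$$
By Lemma 16(c,d), the oscillation of $\epsilon$ on $K/3$-good paths is $\lesssim\vartheta n^{-3/2}$. Its mean is tiny: this is the same calculation with $f\equiv1$, together with the definition of $E_B$. Therefore $|\epsilon|\lesssim\vartheta n^{-3/2}$, and we may replace $f$ by $f-f_Y$. By Lemma 19 these terms have total size $\lesssim\vartheta\mathcal B$, up to negligible terms.

Replacing $\sum_B\chi_BE_BF_k^B$ by $E^*F_k$ costs $\lesssim n^{-3/2}\sum\varphi_k\Omega\lesssim\vartheta\mathcal B$, by Lemma 17 and its proof. For large $C_2$ the inequality follows.

The last assertion follows by summing the definition of $E_B$ over classes, since $W_{k+1}-\rho W_k=0$. ∎

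### 6.5 Proof of Theorem 7

Take covariances with respect to the distribution proportional to $\varphi_k$ on $\mathscr X$, and put $W=\sum\varphi_k=(1+o(1))W_k$. Let $\mathcal N$ be the maximum of $\operatorname{Cov}(F_k,G)$ over functions $G$ on $\mathscr D_n$ with increments at most 1. The values of $F_k$ lie in an interval of length 1, so $F_k$ is itself such a function. Thus
$$\mathcal N\ge\operatorname{Var}F_k .$$

Choose $E$ with increments at most $\delta_0n^{-3}$ and $\operatorname{Cov}(F_k,E)=-\delta_0n^{-3}\mathcal N$. Let $J$ and $E'$ be given by Theorem 12. Summation by parts gives, up to negligible terms,
$$\widetilde{\mathcal D}+\sum\varphi_kF_k(E+E')=\sum\varphi_{k+1}(F_{k+1}-F_k)+\sum_{x,p}J(x,x+p)\bigl(F_k(x+p)-F_k(x)\bigr).$$
Write the last difference as
$$\bigl(F_{k+1}(x+p)-F_k(x)\bigr)-(F_{k+1}-F_k)(x+p).$$
The inflow of $J$ exceeds $\varphi_{k+1}$ by at most $2\vartheta\varphi_k$, and its outflow is at most $2\varphi_k$. By Lemma 17, the right side of the identity is therefore at least $-K^C\vartheta\mathcal B$, up to negligible terms. Lemma 20 now gives
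$$(1+\delta)\mathcal D\ge c\delta\mathcal B+\sum\varphi_kF_k(E^*-E-E')-\text{negligible}.$$

The total divergence of $J$ on $\mathscr X$ is its net flow through the fringe, a tiny multiple of $W_k$. With the last assertion of Lemma 20, this shows that $E^*-E-E'$ has tiny mean. Since $\sum\varphi_k|F_k|=O(|S|)$, the sum above equals $W\operatorname{Cov}(F_k,E^*-E-E')$ up to a negligible term. By the bounds on the increments of $E^*$ and $E'$, this is at least $\frac12\delta_0n^{-3}W\mathcal N$.

In view of (9), both $\mathcal B$ and $W\operatorname{Var}F_k$ are negligible. By Lemma 17, so is $\sum\varphi_k\Omega$.

Let $s$ be the number of paths of level $k$ in $S\cup\partial S$. Since $s\ge|S|/n$, negligible quantities are $o(s)$. Lemma 16(c,d) gives
$$\sum\varphi_k|F_k|=(1+o(1))s .$$
For the independent paths $y,y'$ in the definition of $\Omega$, we have $F_k^2=\mathbb Ef(y)f(y')$. Their zones are disjoint with probability $1-o(1)$, whatever the first zone is. Hence $F_k^2\ge(1-o(1))|F_k|-\Omega$, and
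$$(1-o(1))s\le\sum\varphi_kF_k^2=W\operatorname{Var}F_k+\frac1W\Bigl(\sum\varphi_kF_k\Bigr)^2\le o(s)+(1+o(1))\frac{s^2}W .$$
Thus $s\ge(1-o(1))W_k$. This proves Theorem 7, and with it Theorems 2 and 1. ∎

## 7. Previous work

The closest work is that of Boldi and Vigna [3, 4]. Their asymptotic formula for the largest level confirms one of Takács [17], through the local limit theorem of Denisov, Kolb and Wachtel [7]. It gives a lower bound on the width, and Theorem 1 supplies the matching upper bound.

For partitions inside a rectangle, Stanley [14] derived the Sperner property from the hard Lefschetz theorem. That argument uses the symmetry of the level sizes, which the staircase lacks. The inequalities of Björner and Ekedahl [1] for Bruhat intervals apply to $\mathscr D_n$, but they compare consecutive levels only at areas of order $n^2$. Stanton [15] studied unimodality for partitions inside a shape; we do not use unimodality. Checks of small cases can mislead in such questions: Canfield [5] showed that large lattices of set partitions are not Sperner.

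Several of our tools are classical. Bounding an antichain by a random chain is the LYM method, whose relation to normalized matching is due to Kleitman [11]. Stochastic monotonicity under conditioning on a sum goes back to Efron [8], for independent log-concave variables. Obtaining a monotone coupling from two Markov chains is Holley's idea [10], and concave site weights appear in Wilson's analysis of lattice paths [18]. Lemma 4 is a form of the local limit theorem for Gaussian binomial coefficients [13, 16]. The successive conditioning in Lemma 18 is in the spirit of the martingale method of Lu and Yau [12].

## 8. Conclusions

For all sufficiently long documents, the largest number of pairwise incomparable answers under minimal-interval semantics is attained by a single level of the lattice. The same holds for Dyck paths under containment and for partitions inside a staircase.

The proof is asymptotic. We have not computed its threshold, and it does not cover the finitely many lengths between the verified cases and that threshold. It also leaves open whether, for every $j$, a largest union of $j$ antichains can be formed from $j$ levels.
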